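\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hole}{{\diamond}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\jun}[2]{\langle #1 \,|\, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\begin{document}

\title{Symbolic Extensions and Nonsofic Deterministic Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an effective two-dimensional subshift with a deterministic direction need not be sofic, and solve a problem of T\"orm\"a on universal extensions. The obstruction is dynamical: in a sofic shift, any system that can be read from both sides of a line has a symbolic extension. We also prove a converse. The mirror shift of a deterministic sofic shift is sofic if and only if its half-planes, under the vertical shift, have an effective symbolic extension.
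\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional sofic shift is a set of pictures that can be certified by a finite set of tiles. Every sofic shift is effective, meaning that an algorithm can list its forbidden patterns, and a basic problem is to understand which effective subshifts are sofic. The usual obstacle is that tiles carry only $O(n)$ bits across the border of an $n \times n$ square. This is why the mirror shift, attributed to Jeandel in \cite{BaSaSa23}, is not sofic. Refinements of the idea give criteria based on extender sets \cite{KaMa13}, communication complexity \cite{GuJe15} and resource-bounded Kolmogorov complexity \cite{DeRo22}. In the other direction, work initiated by Hochman \cite{Ho09} shows that vertically constant effective subshifts are sofic \cite{DuRoSh10,AuSa13}. A recent sufficient condition, in terms of the information held by patterns, is given in \cite{CGPV26}.

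Deterministic subshifts, where each row is computed by a local rule from the rows above it, are the natural next case. A square pattern in such a subshift can be computed quickly from its border, so the criteria above give no information. In his study of quantifier extensions, T\"orm\"a noted that no deterministic effective subshift was known to be nonsofic. He asked whether the universal extension of a deterministic sofic shift by another one, with a recursive language, is always sofic \cite[Problem~1]{To15}. We answer this negatively (Theorem~\ref{thm:Nonsofic}). The example has six symbols and is deterministic both upward and downward. Thus the theorem of \cite{DuRoSh10,AuSa13} fails when the identity map between rows is replaced by an automorphism.

The proof connects soficness with the theory of symbolic extensions \cite{BoFiFi02,BoDo04}. Information shared by two half-planes must be encoded in a single column of tiles, and finite entropy does not guarantee that such an encoding exists. We show that, in its effective form, this is the only obstruction for mirror shifts of deterministic sofic shifts. More generally, we characterize soficness for all subshifts obtained by joining two half-planes of a deterministic sofic shift along a line (Theorem~\ref{thm:Char}).

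\section{Definitions}

Let $S$ be a finite alphabet. A \emph{subshift} $X \subset S^{\Z^d}$ is the set of configurations that avoid a given set of finite \emph{forbidden patterns}. It is an \emph{SFT} if that set can be chosen finite, and a \emph{tiling system} if the forbidden patterns consist of two adjacent cells. The image of a tiling system under a symbol-to-symbol map is \emph{sofic}. Sofic shifts include all SFTs, and they are closed under products, finite unions, intersections, reflections and block maps. We may therefore construct them by superimposing sofic layers, imposing local rules and erasing some of the layers.

Unless stated otherwise, $d = 2$. The cell $(i,j)$ lies in column $i$ and row $j$, and $x_i \in S^\Z$ is the $i$th column of $x$. The vertical shift is $(\sigma x)_{(i,j)} = x_{(i,j+1)}$. We also write $\sigma$ for the shift on single columns and on arrays indexed by $\N \times \Z$, where $\N = \{0,1,\ldots\}$. Logarithms are in base $2$.

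A subshift is \emph{effective}, or $\Pi^0_1$, if it has a recursively enumerable set of forbidden patterns. Similarly, a subset of $S^{\N \times \Z} \times B^\Z$, with $B$ finite, is $\Pi^0_1$ if it consists of the pairs that avoid all vertical translates of a recursively enumerable set of finite patterns. We need one external result.

\begin{theorem}[\cite{DuRoSh10,AuSa13}]
\label{thm:Lift}
If $P \subset B^\Z$ is a $\Pi^0_1$ subshift, then the vertically constant configurations of $B^{\Z^2}$ whose rows lie in $P$ form a sofic shift.
\end{theorem}

A subshift $X$ is \emph{downward deterministic} if the rows $j > 0$ of every $x \in X$ determine $x_{(0,0)}$. By compactness there are then a \emph{radius} $n \geq 1$ and a function $f$ that computes each symbol $x_{\vec v}$ from the pattern on $\vec v + [-n,n] \times [1,n]$. \emph{Upward determinism} is defined symmetrically.

Let $\hole \notin S$. For $w \in (S \cup \{\hole\})^{\Z^2}$ and $y \in S^{\Z^2}$, let $w^{(y)}$ be the result of replacing each $\hole$ of $w$ by the symbol of $y$ in the same cell. The \emph{universal extension} \cite{To15} of $X \subset S^{\Z^2}$ by $Y \subset S^{\Z^2}$ is the subshift
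\[ A(X,Y) = \{ w \;|\; \forall y \in Y : w^{(y)} \in X \}. \]
Finally, $H \subset \{\circ, \bullet\}^{\Z^2}$ denotes the SFT of vertically constant configurations in which no $\bullet$ has a $\circ$ on its right. It consists of two constant configurations and the configurations $h^c$, $c \in \Z$, which have $\bullet$ exactly in the columns $i \geq c$. It is countable and deterministic, and its language is recursive.

\section{Mirror Shifts and Symbolic Extensions}

We first describe the subshifts that we study.

\begin{definition}
The \emph{half-plane system} of a subshift $Y \subset S^{\Z^2}$ is the set $Y^+$ of restrictions $y^+ = y|_{\N \times \Z}$, $y \in Y$, together with the map $\sigma$. Let $S' = \{ s' \;|\; s \in S \}$ be a disjoint copy of $S$, and let $Y'$ consist of the primed left-right reflections of the configurations of $Y$. For $u, v \in Y^+$, the configuration $\jun{v}{u}$ has the column $u_i$ at position $i$ and the column $v'_i$ at position $-1-i$, for all $i \in \N$. The border between its primed and unprimed columns is its \emph{seam}.

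For a closed $\sigma$-invariant relation $R \subset Y^+ \times Y^+$, the \emph{junction} $J(R)$ is the subshift consisting of $Y$, $Y'$ and all translates of the configurations $\jun{v}{u}$ with $(v,u) \in R$. The \emph{mirror shift} $M(Y)$ is the junction of the equality relation.
\end{definition}

\begin{definition}
Let $\tau$ be a homeomorphism of a compact metric space $K$. A \emph{symbolic extension} of $(K,\tau)$ is a subshift $Z \subset B^\Z$, over a finite alphabet, with a continuous surjection $\pi : Z \to K$ such that $\pi \sigma = \tau \pi$. A symbolic extension of $Y^+$ is \emph{effective} if its graph $\{ (\pi(z), z) \;|\; z \in Z \}$ is $\Pi^0_1$.
\end{definition}

The following necessary condition applies to all sofic shifts. Its proof is the common factor argument of Guillon and Jeandel \cite{GuJe15}, who applied it to strips of bounded width to obtain entropy bounds. We apply it to all widths at once, and keep the factor map instead of passing to entropy.

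\begin{proposition}
\label{prop:Obstruction}
Let $X$ be a sofic shift, and let $\psi : X \to K$ be a continuous surjection with $\psi \sigma = \tau \psi$. Suppose that, for some $r \geq 0$, the value $\psi(x)$ is determined by the columns $i \leq r$ of $x$, and also by its columns $i \geq -r$. Then $(K,\tau)$ has a symbolic extension.
\end{proposition}

\begin{proof}
Write $X = \phi(T)$, where $T \subset C^{\Z^2}$ is a tiling system and $\phi$ is a symbol map. For $t \in T$, regard the columns $-r, \ldots, r$ of $t$ as a sequence $z(t)$ over $C^{2r+1}$. Then $Z = z(T)$ is a subshift.

Suppose $z(t) = z(\tilde t)$. The configuration that agrees with $t$ on the columns $i \leq r$ and with $\tilde t$ on the columns $i \geq -r$ lies in $T$. Comparing it with both $t$ and $\tilde t$ gives $\psi \phi(t) = \psi \phi(\tilde t)$. Hence $\psi \phi = \pi \circ z$ for a map $\pi : Z \to K$. This map is surjective and equivariant, and it is continuous by compactness.
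\end{proof}

\begin{corollary}
\label{cor:Mirror}
If $M(Y)$ is sofic, then $Y^+$ has a symbolic extension.
\end{corollary}

\begin{proof}
Let $K$ be $Y^+$ together with an isolated fixed point. Map $\jun{u}{u}$ to $u$, and all other configurations of $M(Y)$ to the new point. Proposition~\ref{prop:Obstruction} applies with $r = 1$, and $\pi^{-1}(Y^+)$ is the required subshift.
\end{proof}

\begin{example}
A system with a symbolic extension has finite entropy. The half-plane system of $Y = \{0,1\}^{\Z^2}$ has infinite entropy, so we recover the fact that the classical mirror shift is not sofic. Now let $Y \subset S^{\Z^2}$ be downward deterministic with radius $n$. A rectangular pattern is determined by its top $n$ rows and its outer $n$ columns on each side. Thus the entropy of $Y^+$ is at most $2n \log |S|$, and it gives no obstruction.
\end{example}

There are systems of finite entropy with no symbolic extension \cite{BoFiFi02}. The mechanism used there, periodic orbits that imitate positive entropy at ever finer scales, can be realized by a variant of Ledrappier's rule \cite{Le78}.

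\begin{definition}
Let $W \subset \{0,1,\#\}^{\Z^2}$ be the SFT in which every column is either binary or the \emph{wall} $\#^\Z$, and every binary column $x_i$ satisfies
\begin{equation}
\label{eq:Rule}
x_{(i,j-1)} + x_{(i,j+1)} = x_{(i+1,j)} \pmod 2
\end{equation}
for all $j \in \Z$, where $\#$ on the right hand side is read as $0$.
\end{definition}

Write $\Delta = \sigma + \sigma^{-1}$, acting on binary columns modulo $2$. Let $p \geq 2$ be a power of two, and let $c$ be a binary column with period $p$. Then $\Delta^{p/2} c = (\sigma^{p/2} + \sigma^{-p/2}) c = 0$. We call the sequence of columns
\[ c, \ \Delta c, \ \ldots, \ \Delta^{p/2-1} c, \ \#^\Z \]
a \emph{chamber} with first column $c$. It is fixed by $\sigma^p$. Every finite concatenation of chambers, padded with walls on both sides, is a configuration of $W$.

A chamber holds only $p$ bits, so it contributes no entropy. However, a symbolic extension decodes each column with a fixed radius. If $p$ is much larger than the radius for the first column of the chamber, those bits must be written out again in every period.

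\begin{proposition}
\label{prop:NoExtension}
The system $W^+$ has no symbolic extension.
\end{proposition}

\begin{proof}
Suppose that $\pi : Z \to W^+$ is a symbolic extension, with $Z \subset B^\Z$. For a finite, possibly empty, concatenation $w$ of chambers, put
\[ Z_w = \{ z \in Z \;|\; \pi(z) \text{ begins with the columns } w \}, \qquad L_p(w) = \{ z_{[0,p)} \;|\; z \in Z_w \}. \]
Call $w$ \emph{$\alpha$-light} if, for some power of two $p$, it is fixed by $\sigma^p$ and $|L_p(w)| \leq 2^{\alpha p}$. In that case $Z_w$ is $\sigma^p$-invariant, so $|L_{2p}(w)| \leq |L_p(w)|^2$. Hence every larger power of two has the same two properties.

The empty concatenation is $(\log |B|)$-light. No concatenation is $\alpha$-light with $\alpha < 0$, because $\pi$ is surjective and so $Z_w \neq \emptyset$. We obtain a contradiction by showing that every $\alpha$-light $w$ has an $(\alpha - \frac12)$-light extension.

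Let $w$ have $D$ columns. By continuity, there are $r \in \N$ and a function $\Pi$ such that
\[ \pi(z)_{(D,j)} = \Pi(z_{[j-r,j+r]}) \]
for all $z \in Z$ and $j \in \Z$. Choose a power of two $p \geq \max(2,4r)$ that witnesses the lightness of $w$. Sliding $\Pi$ along a word of $L_p(w)$ produces a word of length $p - 2r \geq p/2$. Therefore some binary word $u$ of length $p-2r$ is produced by at most
\[ 2^{\alpha p} / 2^{p-2r} \leq 2^{(\alpha - 1/2) p} \]
words of $L_p(w)$.

Take a binary column $c$ with period $p$ and $c_{[r,p-r)} = u$. Let $\tilde w$ be $w$ followed by the chamber of period $p$ with first column $c$. Then $\tilde w$ is fixed by $\sigma^p$, and every word of $L_p(\tilde w)$ belongs to $L_p(w)$ and produces $u$. Thus $\tilde w$ is $(\alpha - \frac12)$-light.
\end{proof}

\section{Main Theorems}

Our first theorem solves \cite[Problem~1]{To15}.

\begin{theorem}
\label{thm:Nonsofic}
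\leavevmode
\begin{enumerate}
\item The subshift $M(W)$ is upward and downward deterministic and has a recursive language, but it is not sofic.
\item There is an upward and downward deterministic sofic shift $X$ such that $A(X,H)$ is not sofic.
\end{enumerate}
\end{theorem}

The second theorem shows that our method is complete for junctions of deterministic sofic shifts. It uses the protocols of \cite{GuJe15}, with half-planes as inputs and with a computability requirement added.

\begin{definition}
An \emph{effective protocol} for $R \subset Y^+ \times Y^+$ consists of a finite alphabet $B$ and two $\Pi^0_1$ sets $R^-, R^+ \subset Y^+ \times B^\Z$ such that
\[ R = \{ (v,u) \;|\; \exists z \in B^\Z : (v,z) \in R^- \text{ and } (u,z) \in R^+ \}. \]
\end{definition}

\begin{theorem}
\label{thm:Char}
Let $Y \subset S^{\Z^2}$ be a downward deterministic sofic shift.
\begin{enumerate}
\item A junction $J(R)$ of $Y$ is sofic if and only if $R$ has an effective protocol.
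\item The mirror shift $M(Y)$ is sofic if and only if $Y^+$ has an effective symbolic extension.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Nonsofic}]
(1): By Corollary~\ref{cor:Mirror} and Proposition~\ref{prop:NoExtension}, $M(W)$ is not sofic.

Let $U = J(W^+ \times W^+)$. A half-plane that obeys the rules of $W$ extends to $W$ by adding walls. So $U$ is the SFT with the following rules: each column is entirely primed or entirely unprimed, no unprimed column has a primed one on its right, unprimed columns obey the rules of $W$, and primed columns obey the reflected rules. By \eqref{eq:Rule}, the symbol at $(i,j)$ is determined by those at $(i,j+1)$, $(i,j+2)$ and $(i \pm 1,j+1)$. The same holds upside down. Thus $U$ and its subshift $M(W)$ are deterministic in both directions.

A rectangular pattern occurs in $W$ as soon as it obeys the rules visible inside it. Indeed, extend its rightmost column to a binary column or a wall, and then extend the other columns from right to left, using \eqref{eq:Rule} as a recurrence for the binary ones. Continue to the left with walls, and to the right with walls or by applying $\Delta$. A rectangular pattern with a seam occurs in $M(W)$ exactly when its narrower side mirrors the adjacent part of its wider side, and the wider side occurs in $W$ or $W'$, as appropriate. Hence the language of $M(W)$ is recursive.

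(2): We let a configuration of $H$ select one pair of columns to be compared. Define $X_0 \subset U \times H$ as the set of pairs $(x,h)$ with the following property:
\begin{quote}
if $x$ has a seam between the columns $c-1$ and $c$, and $h = h^{c+i}$ with $i \geq 0$, then $x_{c-1-i} = x'_{c+i}$.
\end{quote}
This subshift is deterministic in both directions, since $U \times H$ is. Moreover, $x \in M(W)$ if and only if $(x,h) \in X_0$ for all $h \in H$.

To see that $X_0$ is sofic, add a vertically constant binary layer $q$ to $U \times H$. Require $q$ to be $1$ in column $c-1-i$ whenever the hypothesis above holds. This is a $\Pi^0_1$ condition on the sequence that records $h$, $q$ and the primes, so Theorem~\ref{thm:Lift} enforces it. Add also a layer that assigns a symbol $s \in \{0,1,\#\}$ to each row. Require $x$ to contain $s$ in the first $\bullet$-column, if that column exists and is unprimed, and to contain $s'$ wherever $q$ is $1$. These rules imply the defining property of $X_0$. Conversely, they can be satisfied over any point of $X_0$ by giving $q$ no $1$ other than the required one.

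Let $x * h$ be the configuration with the column $x_i$ at position $2i$ and the column $h_i$ at position $2i+1$. Let $X$ consist of the translates of all $x * h$ with $(x,h) \in X_0$. It is sofic. The two kinds of columns use disjoint alphabets, so $X$ is also deterministic in both directions.

Write $x * \hole$ for the configuration that has holes in all odd columns instead. Filling them from $h \in H$ gives $x * \tilde h$, where $\tilde h_i = h_{2i+1}$, and $h \mapsto \tilde h$ maps $H$ onto itself. Consequently, for $x$ over the alphabet of $U$,
\[ x * \hole \in A(X,H) \iff x \in M(W). \]
Suppose that $A(X,H)$ were the image of a tiling system. Group the tiles into horizontal pairs, and keep the pairs whose image is a symbol of $U$ followed by $\hole$. The result is a tiling system with image $M(W)$, contradicting (1).
\end{proof}

For Theorem~\ref{thm:Char} we need two lemmas. The first describes a strip of any width by one sequence over a fixed alphabet. Fix a downward deterministic sofic shift $Y \subset S^{\Z^2}$ with radius $n$, extend its local function $f$ arbitrarily to all patterns, and put $C = \{0,1\} \times S^{2n} \times S^n$.

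\begin{definition}
Let $w \geq 2n$. A sequence $(m,e,g) \in C^\Z$ is \emph{$w$-marked} if $\{ j \;|\; m_j = 1 \}$ is a coset of $w\Z$. Such a sequence is a \emph{summary} of an array $y \in S^{[0,w) \times \Z}$ if
\begin{itemize}
\item $e_j$ lists the first $n$ and the last $n$ symbols of row $j$ of $y$, and
\item $g_{j+w-1-i} = (y_{(i,j)}, \ldots, y_{(i,j+n-1)})$ whenever $m_j = 1$ and $0 \leq i < w$.
\end{itemize}
\end{definition}

Every array has exactly one summary for each choice of the coset.

\begin{lemma}
\label{lem:Decode}
There is a block map $\dec_w$ from $w$-marked sequences to arrays, computable from $w$, with the following property. If $y$ consists of $w$ consecutive columns of a configuration of $Y$, then $\dec_w$ sends every summary of $y$ to $y$.
\end{lemma}

\begin{proof}
To produce row $j$, find the least $k > j$ with $m_k = 1$, and read the rows $k, \ldots, k+n-1$ from $g$. Then compute the rows $k-1, \ldots, j$ in this order. Use $f$ in the columns $n \leq i < w-n$, and read the other columns from $e$. Only the coordinates $[j,j+2w]$ of the sequence are used.
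\end{proof}

The second lemma says that any effective constraint on one side of a vertical line can be enforced by tiles. We identify $z \in B^\Z$ with the configuration whose row $j$ is constantly $z_j$.

\begin{lemma}
\label{lem:OneSide}
Let $Q \subset Y^+ \times B^\Z$ be $\Pi^0_1$. There is a sofic shift $V \subset Y \times H \times B^\Z$ such that, for all $y \in Y$ and $z \in B^\Z$,
\[ (y,h^0,z) \in V \iff (y^+,z) \in Q. \]
\end{lemma}

\begin{proof}
We divide the columns $i \geq 0$ into \emph{zones} $I_k = [a_k, a_{k+1})$ of widths $w_k \geq 2n$, where $a_0 = 0$. Zone $k$ produces a summary $t_k$ of the part of $y$ that it contains. For $k \geq 1$ it also receives $t_{k-1}$ and a summary $s_{k-1}$ of the columns $[0,a_{k-1})$, and it merges them into a summary $s_k$ of the columns $[0,a_k)$. Thus only a bounded number of sequences pass through each zone.

For $k \geq 1$, consider the following conditions on $(z,s_{k-1},t_{k-1},s_k) \in (B \times C^3)^\Z$. When $k = 1$, we omit all references to $s_0$.
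\begin{enumerate}
\item[(a)] The sequences $s_{k-1}$, $t_{k-1}$ and $s_k$ are $a_{k-1}$-marked, $w_{k-1}$-marked and $a_k$-marked, respectively.
\item[(b)] The array $\dec_{a_k}(s_k)$ consists of the columns of $\dec_{a_{k-1}}(s_{k-1})$ followed by those of $\dec_{w_{k-1}}(t_{k-1})$.
\item[(c)] The pair $(\dec_{a_k}(s_k), z)$ avoids the forbidden patterns of $Q$ that are enumerated within $k$ steps and involve only the columns $[0,a_k)$.
\end{enumerate}
Together they define a one-dimensional SFT. By Lemma~\ref{lem:Decode}, a finite list $F_k$ of forbidden words for it can be computed from $k$, $a_{k-1}$ and $a_k$.

We now define the zones by labeling the columns. Zone $0$ consists of $2n$ blank columns. For $k \geq 1$, zone $k$ spells out the words of $F_k$, one letter per column, and ends with $2n$ blank columns. This determines $a_{k+1}$. The labels also indicate the first and last letter of each word and the first column of each zone, and column $0$ has a special mark. The result is a computable sequence over a finite alphabet, which we call the \emph{program}.

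Let $P$ be the $\Pi^0_1$ subshift of label sequences in which every special mark starts a copy of the program. To $Y \times H \times B^\Z$, add a vertically constant layer with rows in $P$, using Theorem~\ref{thm:Lift}. Require the special mark to occur exactly where the $H$-layer changes from $\circ$ to $\bullet$. We then add three more layers, whose rules apply only in the $\bullet$-columns.

The \emph{sampling layer} has a symbol $(m,e,g) \in C$ in each cell. Within a zone, $m$ and $e$ are constant along rows, and $g$ is constant in the direction $(1,1)$. The value of $e$ lists the first $n$ and the last $n$ symbols of $y$ in the current row of the zone. In a cell $(i,j)$ with $m = 1$, we require $g = (y_{(i,j)}, \ldots, y_{(i,j+n-1)})$. Let $t_k$ be the content of this layer in the last column of zone $k$. If $t_k$ is $w_k$-marked, it is a summary of $y$ on $I_k$, and every such summary can be obtained in this way.

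The \emph{transport layer} has three tracks over $C$, each constant along rows within a zone. Call the third track of zone $k$ by the name $s_k$. At the left border of zone $k \geq 1$, we require the first track to equal $s_{k-1}$ and the second to equal $t_{k-1}$. Hence each cell in row $j$ of zone $k$ sees the $j$th letter of $(z,s_{k-1},t_{k-1},s_k)$.

The \emph{matching layer} has one bit in each cell. Consider a column $i$ labeled by a letter $\gamma$ of a word of $F_k$. The bit at $(i,j)$ is $1$ if and only if the cell sees $\gamma$, and either $\gamma$ begins its word or the bit at $(i-1,j-1)$ is $1$. We forbid the bit $1$ in columns where a word ends. These rules can be satisfied exactly when no word of $F_k$ occurs in $(z,s_{k-1},t_{k-1},s_k)$.

All these rules are local, so erasing the added layers gives a sofic shift $V$. Suppose that $(y,h^0,z) \in V$. Then (a)--(c) hold for all $k \geq 1$. By (a) and Lemma~\ref{lem:Decode}, each $t_k$ decodes to $y$ on $I_k$. By (b) and induction, each $s_k$ with $k \geq 1$ decodes to $y$ on $[0,a_k)$. By (c), the pair $(y^+,z)$ avoids every forbidden pattern of $Q$. Conversely, if $(y^+,z) \in Q$, choose the $t_k$ and $s_k$ to be true summaries of $y$. Then (a)--(c) hold, and all layers can be filled in.
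\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Char}]
(1): Suppose that $J(R) = \phi(T)$, where $T$ is a tiling system and $\phi$ is a symbol map. Let $T_0$ consist of those $t \in T$ whose image has a seam between the columns $-1$ and $0$. Regard these two columns of $t$ as one sequence $z(t)$. Define
\begin{align*}
R^- &= \{ (v,z(t)) \;|\; t \in T_0, \ \phi(t) = \jun{v}{u} \text{ for some } u \}, \\
R^+ &= \{ (u,z(t)) \;|\; t \in T_0, \ \phi(t) = \jun{v}{u} \text{ for some } v \}.
\end{align*}
Both sets are closed and $\sigma$-invariant. By compactness, a pattern is absent from one of them exactly when it has no locally valid preimage on some large square. This is semidecidable, so both sets are $\Pi^0_1$.

Every $(v,u) \in R$ has a common $z$, obtained from a preimage of $\jun{v}{u}$. Conversely, let $(v,z) \in R^-$ and $(u,z) \in R^+$. The corresponding tilings agree on the columns $-1$ and $0$. The left half of the first and the right half of the second therefore form a point of $T_0$ with image $\jun{v}{u}$, and $(v,u) \in R$. So we have an effective protocol.

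Now suppose that $(R^-,R^+)$ is an effective protocol for $R$. Apply Lemma~\ref{lem:OneSide} to obtain sofic shifts $V^-$ and $V^+$. Superimpose $V^+$ and the left-right reflection of $V^-$. Require their $B$-layers to be equal and their $\bullet$-regions to be complementary. In each $\bullet$-region, output the corresponding $Y$-layer, with primes in the case of $V^-$. The image is a sofic shift. Its configurations with a seam are exactly the translates of $\jun{v}{u}$ with $(v,u) \in R$, and its other configurations lie in $Y \cup Y'$. Its union with $Y$ and $Y'$ is $J(R)$, which is therefore sofic.

(2): If $G$ is the graph of an effective symbolic extension of $Y^+$, then $(G,G)$ is an effective protocol for equality. Conversely, let $(R^-,R^+)$ be such a protocol, and put $G = R^- \cap R^+$, a $\Pi^0_1$ set. If $(v,z)$ and $(u,z)$ are in $G$, then $u = v$. Also, every $u \in Y^+$ has some $z$ with $(u,z) \in G$. Thus $G$ is the graph of an equivariant surjection from a subshift onto $Y^+$. This map is continuous because $G$ is compact. The claim now follows from (1).
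\end{proof}

\section{Further Discussion}

We close with some variants of Theorem~\ref{thm:Nonsofic} and some questions that our method leaves open.

The example is deterministic in more directions than we have used. By \eqref{eq:Rule}, the symbols on either side of a line of slope $\lambda$, with $|\lambda| < 1$, determine the whole configuration of $M(W)$. Soficness is invariant under changes of basis of $\Z^2$. Using the basis $(3,1)$, $(2,1)$, we obtain a nonsofic subshift with a recursive language that is deterministic in all four axis directions.

There are also examples in every dimension $d \geq 3$. Treat the hyperplanes $\{i\} \times \Z^{d-1}$ as columns, and let $\Delta$ act along the last axis. The proof of Proposition~\ref{prop:Obstruction} then gives a symbolic extension of a $\Z^{d-1}$-action. In the proof of Proposition~\ref{prop:NoExtension}, replace words of length $p$ by cubes of side $p$, and choose $p$ so that $(p-2r)^{d-1} \geq p^{d-1}/2$. Nothing else changes.

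On the positive side, Theorem~\ref{thm:Char} shows that a deterministic mirror shift can only fail to be sofic in the presence of positive entropy. The proof is an effective version of the fact that zero entropy systems have symbolic extensions \cite{BoFiFi02}.

\begin{proposition}
\label{prop:Zero}
Let $Y$ be a downward deterministic sofic shift. If $Y^+$ has zero entropy, then $M(Y)$ is sofic.
\end{proposition}

\begin{proof}
For $k \geq 1$, the first $k$ columns of $Y^+$ form a $\Pi^0_1$ subshift of zero entropy. By enumerating its forbidden patterns, we can compute a power of two $n_k \geq 2^k$ and a list $L_k$ of $2^{n_k/2^k}$ patterns of shape $k \times n_k$, repetitions allowed, that includes all those occurring in $Y$.

The period-doubling subshift $O$ is $\Pi^0_1$, and it has a computable factor map $\theta$ onto the $2$-adic odometer. Given $o \in O$, cut $\Z$ into blocks that start at the positions $j$ with $\theta(o) + j \equiv 0 \pmod{n_k}$. Each block has $n_k/2^k$ positions with $\theta(o) + j \equiv 2^{k-1} \pmod{2^k}$. The bits of a sequence $b \in \{0,1\}^\Z$ at these positions name an entry of $L_k$, and different values of $k$ use disjoint positions.

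Let $G$ consist of the pairs $(u,(o,b))$, with $u \in Y^+$, such that for all $k$ each block names the pattern of $u$ in its rows and in the first $k$ columns. Then $G$ is $\Pi^0_1$, the pair $(o,b)$ determines $u$, and every $u \in Y^+$ occurs. So $G$ is the graph of an effective symbolic extension, and Theorem~\ref{thm:Char} applies.
\end{proof}

If the rows of a downward deterministic subshift have zero entropy, then so does its half-plane system. Our method therefore does not settle the following problem.

\begin{problem}
Is every downward deterministic $\Pi^0_1$ subshift whose rows form a subshift of zero entropy sofic?
\end{problem}

The proof of Proposition~\ref{prop:NoExtension} needs arbitrarily wide regions with no wal1s, so it also says nothing about minimal subshifts.

\begin{problem}
Is every minimal downward deterministic $\Pi^0_1$ subshift sofic?
\end{problem}

Finally, the walls of $W$ are essential because they keep information on one side of a line. Between Theorem~\ref{thm:Lift} and Theorem~\ref{thm:Nonsofic} lies the case where all information travels along straight lines.

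\begin{problem}
Let $X$ be a $\Pi^0_1$ subshift contained in a product of finitely many subshifts, each of which is pointwise fixed by some nonzero translation. Is $X$ necessarily sofic?
\end{problem}

\end{document}
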